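\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\posetC}{\mathbf{P}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\Eph}{\mathbf{Eph}}
\newcommand{\DEph}{\mathbf{DEph}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
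\DeclareMathOperator{\ImF}{Im}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Ephemeral Complexes and Scott Sheaves on an Arbitrary Poset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Harsu and Hyry identified the Scott sheaves on a continuous poset with the quotient of persistence modules by the bilocalizing subcategory of ephemeral modules.
We extend this theorem beyond continuous posets by passing to derived categories, and we characterize the posets for which the extension holds.
Among join-semilattices, these are exactly the quasicontinuous ones.
In contrast, the underived theorem is shown to force continuity.
We also identify Scott sheaves with lower semi-continuous modules over every poset, and give a necessary and sufficient condition for the isometry theorem.
\end{abstract}

\section{Introduction}

In topological data analysis, a filtered space is summarized by its persistence module, a diagram of modules indexed by a poset $P$.
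If the parameters vary continuously, then this diagram may contain features that disappear as soon as they are born.
Modules consisting only of such features are called \emph{ephemeral}.
Chazal, Crawley-Boevey and de Silva \cite{CCS} discarded them over $\Rset$ by forming a Serre quotient.
For a real vector space ordered by a cone, Berkouk and Petit \cite{BP} identified the corresponding quotient with the $\gamma$-sheaves of Kashiwara and Schapira, for both abelian and derived categories.

The closest predecessor of this article is the work of Harsu and Hyry \cite{HH}.
Let $j\colon P^a\to P^\sigma$ be the identity map from the Alexandrov topology of $P$ to the Scott topology, and regard persistence modules as sheaves on $P^a$.
Assume that $P$ is \emph{continuous} in the sense of domain theory.
Then $\Ker j_*$ is the category $\Eph$ of ephemeral modules.
By \cite[Theorem 4.17]{HH}, it is bilocalizing, and the quotient by it is equivalent to the category of \emph{Scott sheaves}, that is, sheaves on $P^\sigma$.
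The quotient is also equivalent to the categories of lower and of upper semi-continuous modules, which are the two perpendicular categories of $\Eph$.
Since then, Bauer, Gusel and Scoccola \cite{BGS} have proved Krull--Schmidt and completeness theorems for the q-tame part of the quotient over $\Rset^n$, and Harsu and Hyry \cite{HH2} have computed the Gabriel spectrum of the quotient.
Sheaves of spectra on continuous posets appear in the work of Efimov \cite{Efimov}.
As far as we know, the quotient theorem itself has not been taken beyond continuous posets.

Continuity is a real restriction.
The up-set of $\Rset^2$ generated by $(0,1)$ and $(1,0)$ is not continuous, and neither is a merge tree in which two real intervals merge.
Our aim is to determine, for an arbitrary poset, whether the theorem holds and in what form.

Let us describe the results.
Fix a non-zero commutative ring $k$.
For a persistence module $M$ over any poset $P$, put
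\[
  \overline{M}_p=\varinjlim_{U\ni p}\ \varprojlim_{x\in U}M_x ,
\]
where $U$ runs over the Scott-open neighbourhoods of $p$, and call $M$ \emph{lower semi-continuous} if $\overline M\to M$ is an isomorphism.
Theorem \ref{thm:lsc} says that these modules form a category equivalent to that of Scott sheaves, with no hypothesis on $P$.
The situation for the Serre quotient is the opposite.
We prove in Theorem \ref{thm:converse} that $\Ker j_*$ is a Serre subcategory only if $P$ is continuous.
In fact, the Scott sheaves on a non-continuous poset are not equivalent to any bilocalizing quotient of any category of persistence modules.

Derived categories allow us to get past this obstruction.
We call a complex $M$ \emph{ephemeral} if $Rj_*M=0$.
In Definition \ref{def:hc} we introduce \emph{homologically continuous} posets.
Roughly speaking, continuity asks that small neighbourhoods can be pushed down to a single point, whereas homological continuity asks that their simplicial chains can be pushed down into a finite set.
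Our main result, Theorem \ref{thm:main}, states that $P$ is homologically continuous if and only if there is a recollement
\[
\begin{tikzcd}[column sep=large]
  \DEph \arrow[r] &
  \Der(P^a) \arrow[r,"{Rj_*}" description] \arrow[l,bend left] \arrow[l,bend right] &
  \Der(P^\sigma), \arrow[l,"{j^*}" description,bend right] \arrow[l,"{j^!}" description,bend left]
\end{tikzcd}
\]
where $\DEph$ is the category of ephemeral complexes.
Every assertion of \cite[Theorem 4.17]{HH} then holds for complexes.
Continuous posets are homologically continuous, and for them the original theorem is recovered in degree zero (Remark \ref{rem:heart}).

The criterion is often purely order-theoretic.
By Corollary \ref{cor:classes}, a join-semilattice satisfies it if and only if it is \emph{quasicontinuous}.
This covers all finitely generated up-sets of $\Rset^n$ and all merge trees with finitely many leaves.
For a directed complete poset, the mere existence of $j^!$ implies the whole recollement.
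Homology cannot be eliminated from the general criterion: Example \ref{ex:PK} gives a countable poset for which the recollement exists exactly when $2$ is invertible in $k$.

We close with interleavings.
In \cite[Theorem 5.13]{HH}, the functor $j_*$ is shown to be an isometry when $P$ is continuous and the translations $T_\varepsilon$ are order-isomorphisms satisfying $p\ll T_\varepsilon(p)$ for $\varepsilon>0$.
We show in Theorem \ref{thm:isom} that, for any poset and any superlinear family of Scott-continuous translations, $j_*$ is an isometry if and only if $T_\varepsilon(p)$ lies in the Scott interior of $\{x\mid x\ge p\}$ for all $p$ and all $\varepsilon>0$.
In particular, the isometry theorem holds over every up-set of $\Rset^n$.

\section{Preliminaries on Quasicontinuous Posets}

Our reference for domain theory is \cite{Gierz}.
Let $P$ be a poset.
We write $U_p=\{x\mid x\ge p\}$, $D_p=\{x\mid x\le p\}$ and $\up F=\bigcup_{a\in F}U_a$.
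Directed sets are non-empty.
The poset is a \emph{dcpo} if each directed subset has a supremum, and a \emph{join-semilattice} if any two elements have a join.

An up-set is \emph{Scott-open} if it meets every directed set that has a supremum belonging to it.
From now on, the words open, closed and closure, as well as the interior $\Int$, refer to this topology.
Each $D_p$ is closed.
An order-preserving map is Scott-continuous if and only if it preserves the directed suprema that exist.
In a join-semilattice, the maps $x\mapsto x\vee a$ are therefore Scott-continuous.

We write $x\ll p$ if every directed set having a supremum in $U_p$ meets $U_x$.
The poset is \emph{continuous} if $\{x\mid x\ll p\}$ is directed with supremum $p$ for every $p$.
In that case $\Int U_x=\{p\mid x\ll p\}$.
The following reformulation is well known.

\begin{lemma}\label{lem:cspace}
A poset $P$ is continuous if and only if for every open $U$ and $p\in U$ there is $x\in U$ with $p\in\Int U_x$.
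\end{lemma}

\begin{proof}
For necessity, see \cite[Lemma 2.2]{HH}.
For sufficiency, let $A=\{x\mid p\in\Int U_x\}$.
Every $x\in A$ satisfies $x\ll p$.
The hypothesis, applied to $P$ and to $\Int U_x\cap\Int U_y$ with $x,y\in A$, shows that $A$ is directed.
Applied to $P\setminus D_q$, it shows that no $q\not\ge p$ is an upper bound of $A$.
So $\sup A=p$.
Hence $A$ is cofinal in $\{x\mid x\ll p\}$, and the latter set is directed with supremum $p$.
\end{proof}

Replacing the point $x$ by a finite set gives the next notion.
It is due to Gierz, Lawson and Stralka \cite{GLS} for dcpos; see \cite{MaoXu} for general posets.

\begin{definition}
A poset is \emph{quasicontinuous} if for every open $U$ and $p\in U$ there is a finite set $F\subseteq U$ with $p\in\Int\up F$.
\end{definition}

\begin{example}\label{ex:qc}
Let $P=\up F$ be a join-semilattice, where $F$ is finite and each $U_a$ $(a\in F)$ is a continuous poset.
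Then $P$ is quasicontinuous.
Indeed, let $U$ be an open neighbourhood of $p$.
As $U\cap U_a$ is open in the poset $U_a$, it contains an element $e_a$ with $e_a\ll p\vee a$ in $U_a$.
The set
\[
  V=\{x\in P\mid e_a\ll x\vee a\text{ in }U_a\text{ for all }a\in F\}
\]
is an open neighbourhood of $p$.
Each $x\in V$ equals $x\vee a$ for some $a\in F$, so $V\subseteq\up\{e_a\mid a\in F\}$.

This applies to finitely generated up-sets of $\Rset^n$, where $U_a\cong\Rset_{\ge0}^n$.
It also applies to merge trees with finitely many leaves, ordered towards the root, where each $U_a$ is a chain.
These posets need not be continuous.
In $\up\{(0,1),(1,0)\}$, the point $(1,1)$ is the supremum both of the points $(t,1)$ and of the points $(1,t)$ with $0\le t<1$, so no element is way below it.
The same happens at a point of a merge tree where two real intervals merge.
\end{example}

A closed set is \emph{irreducible} if it is non-empty and is not the union of two proper closed subsets.
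We need a standard application of Rudin's lemma (see \cite[Section III-3]{Gierz}).
We give the proof because $P$ need not be a dcpo.

\begin{lemma}\label{lem:rudin}
In a quasicontinuous poset, every irreducible closed set $Z$ is the closure of a directed set.
\end{lemma}

\begin{proof}
Let $\Phi$ be the non-empty family of finite sets $F$ with $Z\cap\Int\up F\ne\emptyset$.
The down-set $Z$ meets every member of $\Phi$.
Since these members are finite, Zorn's lemma gives a minimal down-set $I\subseteq Z$ with the same property.
An open set that meets $Z$ contains a member of $\Phi$, so $I$ is dense in $Z$.

Let $x_1,x_2\in I$.
By minimality, the down-set $I\setminus U_{x_i}$ misses some $F_i\in\Phi$, which means that $F_i\cap I\subseteq U_{x_i}$.
By irreducibility, $\Int\up F_1\cap\Int\up F_2$ meets $Z$, and hence contains some $z\in I$.
Now $z$ lies above an element of $F_i$, and this element belongs to $I$.
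Thus $z\ge x_1,x_2$, and $I$ is directed.
\end{proof}

\section{Persistence Modules and Sheaves without Continuity}

\subsection{Lower Semi-continuous Modules}

Throughout, $k$ is a non-zero commutative ring and $\Mod$ is the category of $k$-modules.
A \emph{persistence module} is an object of $\Fun(\posetC,\Mod)$, where $\posetC$ is $P$ viewed as a category.
For $m\in M_p$ and $x\ge p$, we abbreviate $M(p\le x)(m)$ to $m|_x$.
Following Curry \cite[Theorem 4.2.10]{Curry}, we identify $M$ with the sheaf on $P^a$ whose sections over an up-set $U$ are $M(U)=\varprojlim_{x\in U}M_x$.
The adjoint pair $(j^*,j_*)$ is then given by
\[
  (j^*\mathcal F)_p=\mathcal F_p \quad\text{and}\quad (j_*M)(U)=M(U).
\]
For a convex set $S$, the \emph{indicator module} $k[S]$ equals $k$ on $S$, with identity maps, and vanishes elsewhere.
If $S$ is open or closed, then $k[S]=j^*k_S$, where $k_S$ is the constant sheaf on $S$ extended by zero.

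We say that $M$ \emph{preserves directed suprema} if $\varinjlim_{x\in I}M_x\to M_{\sup I}$ is an isomorphism for every directed set $I$ that has a supremum.

\begin{lemma}\label{lem:zero}
Let $P$ be a poset.
\begin{enumerate}[i)]
  \item For every Scott sheaf $\mathcal F$, the module $j^*\mathcal F$ preserves directed suprema.
  \item If $M$ preserves directed suprema, $U$ is open and $s\in M(U)$, then $\{x\in U\mid s_x=0\}$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The open neighbourhoods of $\sup I$ are precisely the open sets meeting $I$.
So both sides are the direct limit of $\mathcal F(U)$ over these sets.

ii) The set is an up-set.
If it contains $\sup I$, choose $x\in I\cap U$.
The element $s_x$ dies in $M_{\sup I}$, and therefore already in $M_y$ for some $y\in I$ with $y\ge x$.
Thus $s_y=0$.
\end{proof}

\begin{definition}
Put $\overline M=j^*j_*M$.
The module $M$ is \emph{lower semi-continuous} if the counit $\overline M\to M$ is an isomorphism.
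\end{definition}

Over a continuous poset, $\overline M_p=\varinjlim_{x\ll p}M_x$ by \cite[Lemma 3.8]{HH}, so this is the usual notion.

\begin{theorem}\label{thm:lsc}
Let $P$ be any poset.
The unit $\mathcal F\to j_*j^*\mathcal F$ is an isomorphism for every Scott sheaf $\mathcal F$.
Consequently, $j^*$ is an equivalence from $\Sh(P^\sigma)$ onto the full subcategory of lower semi-continuous modules.
\end{theorem}

\begin{proof}
The unit sends a section over an open set $U$ to its family of germs, so it is injective.
Let $s=(s_x)\in(j^*\mathcal F)(U)$ and $p\in U$.
Choose a section $t$ of $\mathcal F$ over an open set $V\subseteq U$ containing $p$ with $t_p=s_p$.
By Lemma \ref{lem:zero}, the set $\{x\in V\mid t_x=s_x\}$ is open.
Hence $s$ is locally the family of germs of a section.
These sections have the same germs on overlaps, so they glue to a preimage of $s$.
The last claim is a formal property of adjoint functors.
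\end{proof}

For the posets of Example \ref{ex:qc}, lower semi-continuity has a simple description.

\begin{proposition}\label{prop:sups}
Over a quasicontinuous join-semilattice, a persistence module is lower semi-continuous if and only if it preserves directed suprema.
\end{proposition}

\begin{proof}
Necessity is Lemma \ref{lem:zero} i).
Let $M$ preserve directed suprema.
By Lemma \ref{lem:zero} ii), the map $\overline M_p\to M_p$ is injective.
To prove surjectivity, let $m\in M_p$.
The module $x\mapsto\Coker(M_x\to M_{x\vee p})$ preserves directed suprema, and the classes of the elements $m|_{x\vee p}$ form a global section of it.
Its zero set
\[
  W=\{x\mid m|_{x\vee p}\in\ImF(M_x\to M_{x\vee p})\}
\]
is thus an open neighbourhood of $p$.
Choose a finite $F\subseteq W$ with $p\in\Int\up F$, and elements $m_a\in M_a$ $(a\in F)$ with $m_a|_{a\vee p}=m|_{a\vee p}$.
By the same lemma, the sets
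\[
  W_{ab}=\{x\mid m_a|_{x\vee a\vee b}=m_b|_{x\vee a\vee b}\}\qquad(a,b\in F)
\]
are open neighbourhoods of $p$.
For $x$ in $V=\Int\up F\cap\bigcap_{a,b}W_{ab}$, the element $s_x=m_a|_x$ does not depend on the choice of $a\in F\cap D_x$.
This defines $s\in M(V)$ with $s_p=m$.
\end{proof}

\subsection{The Serre Quotient Requires Continuity}

\begin{lemma}\label{lem:indicator}
Let $U$ be an up-set of a poset $P$. Then
\begin{enumerate}[i)]
  \item $\overline{k[U]}_q=0$ for all $q\notin\Int U$;
  \item $j_*k[U\setminus\Int U]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V\subseteq U$ be open, and let $s$ be a section of $k[U\setminus V]$ over an open set $W$.
Regard $s$ as a function $W\setminus V\to k$ that vanishes outside $U$.
If $y\le z$ in $W\setminus V$, then $s_y=s_z$: for $y\in U$ the internal morphism is the identity, and for $y\notin U$ both values are zero.
It follows that
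\[
  V_c=V\cup\{x\in W\setminus V\mid s_x=c\}
\]
is an up-set for each $c\in k$.
It is open, since a directed set with supremum in $W\setminus V$ meets $W\setminus V$.
For $c\ne0$ we have $V_c\subseteq U$, and hence $V_c\subseteq\Int U$.

Taking $V=\Int U$ gives $s=0$, which is ii).
Taking $V=\emptyset$ shows that each $q\in W\setminus\Int U$ belongs to the open set $V_0$, on which $s$ vanishes.
This proves i).
\end{proof}

A Serre subcategory is \emph{bilocalizing} if the quotient functor has both adjoints.
The relation between this property and exactness of products goes back to Roos \cite{Roos}.

\begin{theorem}\label{thm:converse}
For a poset $P$, the following conditions are equivalent:
\begin{enumerate}[i)]
  \item $P$ is continuous;
  \item $j_*$ is exact;
  \item $\Ker j_*$ is a Serre subcategory of $\Fun(\posetC,\Mod)$;
  \item for some poset $Q$, the category $\Sh(P^\sigma)$ is equivalent to the quotient of $\Fun(\mathbf Q,\Mod)$ by a bilocalizing subcategory;
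  \item products are exact in $\Sh(P^\sigma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
That i) implies ii) and iv) is proved in \cite[Proposition 3.4 and Theorem 4.17]{HH}.
Clearly ii) implies iii).

iii) $\Rightarrow$ i).
Let $U$ be open and $U'=\bigcup_{x\in U}\Int U_x$.
The module $N=\bigoplus_{x\in U}k[U_x\setminus\Int U_x]$ embeds in the corresponding product.
As $j_*$ preserves products and monomorphisms, Lemma \ref{lem:indicator} ii) gives $j_*N=0$.
The inclusions $k[U_x]\to k[U]$ induce an epimorphism $N\to k[U]/k[U']$, so $j_*(k[U]/k[U'])=0$.
In particular, the constant section $1\in k[U](U)$ vanishes modulo $k[U']$.
Hence $U=U'$, and Lemma \ref{lem:cspace} applies.

iv) $\Rightarrow$ v).
Let $\pi$ be the quotient functor and $L$ its left adjoint, so that $\pi L\cong\mathrm{id}$.
If the $f_i$ are epimorphisms of the quotient category, then so are the $Lf_i$, and hence so is $\prod_iLf_i$.
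Since $\pi$ is exact and preserves products, $\prod_if_i\cong\pi(\prod_iLf_i)$ is an epimorphism.

v) $\Rightarrow$ i).
Call a set connected if its comparability graph is connected.
The components of an open set are open, directly by the definition of the Scott topology.
A locally constant function on a connected open set is constant, because its level sets are up-sets.

Suppose that the condition of Lemma \ref{lem:cspace} fails for $p\in U$.
Let $\mathcal V$ be the set of connected open sets $V$ with $p\in V\subseteq U$.
No $V\in\mathcal V$ has a lower bound in $U$, so the open sets $U\setminus D_x$ $(x\in V)$ cover $U$.
This gives epimorphisms
\[
  e_V\colon\bigoplus_{x\in V}k_{U\setminus D_x}\to k_U\qquad(V\in\mathcal V).
\]
Their product is an epimorphism by v).
Hence the section $(1)_{V\in\mathcal V}$ of $\prod_Vk_U$ lifts over some $W\in\mathcal V$.
In particular, $1\in k_U(W)$ lifts along $e_W$.
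For some $x\in W$, the $x$-component of the lift has a non-zero germ at $p$.
But this component is a locally constant function on $W$ that vanishes at $x$, a contradiction.
\end{proof}

\section{Ephemeral Complexes and Scott Sheaves}

\subsection{The Derived Direct Image}

Let $\Der(P^a)$ and $\Der(P^\sigma)$ be the unbounded derived categories of $\Fun(\posetC,\Mod)$ and $\Sh(P^\sigma)$.
The exact functor $j^*$ has the right adjoint $Rj_*\colon\Der(P^a)\to\Der(P^\sigma)$ \cite{Spaltenstein}.
For an up-set $U$, put $H^n(U,M)=\Hom_{\Der(P^a)}(k[U],M[n])$.
If $U$ is open, then this equals $\Hom(k_U,Rj_*M[n])$.
The stalk of $R^nj_*M$ at $p$ is
\[
  h_p^n(M)=\varinjlim_{U\ni p}H^n(U,M),
\]
where $U$ runs over the open neighbourhoods of $p$.

\begin{definition}
A complex $M\in\Der(P^a)$ is \emph{ephemeral} if $Rj_*M=0$.
Such complexes form a thick subcategory, denoted by $\DEph$.
\end{definition}

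In \cite{HH}, a module is called ephemeral if $M(p\le q)=0$ for all $p\ll q$.
Ephemeral complexes have an analogous description, with finite sets in place of points.

\begin{proposition}
Let $P$ be quasicontinuous.
A complex $M$ is ephemeral if and only if the map $H^n(\up F,M)\to H^n(\up G,M)$ is zero for all $n$ and all finite sets $F,G$ with $G\subseteq\Int\up F$.
\end{proposition}

\begin{proof}
The map factors through $H^n(\Int\up F,M)$, which vanishes if $Rj_*M=0$.
Conversely, given an open set $U\ni p$, choose finite sets $F\subseteq U$ and $G\subseteq\Int\up F$ with $p\in\Int\up G$.
Then restriction from $U$ to $\Int\up G$ is zero.
Hence $h^n_p(M)=0$.
\end{proof}

For $S\subseteq P$, let $C(S)$ be the simplicial chain complex of the order complex of $S$ with coefficients in $k$.
Thus $C_n(S)$ is free on the chains $x_0<\dots<x_n$ in $S$.
We write $H^n(S;k)$ for simplicial cohomology, and call $S$ \emph{acyclic} if the augmentation $C(S)\to k$ is a quasi-isomorphism.
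Define a complex $B(S)$ of persistence modules by $B(S)_x=C(S\cap D_x)$.
Its terms
\[
  B_n(S)=\bigoplus_{x_0<\dots<x_n\text{ in }S}k[U_{x_n}]
\]
are projective.
If $S$ is contained in an up-set $U$, then there is an augmentation $B(S)\to k[U]$.
For $S=U$ it is a projective resolution, since $U\cap D_x$ is either empty or has the greatest element $x$.
If $Z$ is a down-set, then $\Hom(B(U),k[Z])$ is the simplicial cochain complex of $U\cap Z$.
Therefore
\begin{equation}\label{eq:hZ}
  h^n_p(k[Z])=\varinjlim_{U\ni p}H^n(U\cap Z;k).
\end{equation}

\subsection{Homologically Continuous Posets}

Let $V\subseteq U$ be up-sets.
A \emph{chain deflation} from $V$ to $U$ consists of a finite set $E\subseteq U$ and an augmentation-preserving chain map $\lambda\colon C(V)\to C(E)$ such that
\[
  \lambda\bigl(C(V\cap D_x)\bigr)\subseteq C(E\cap D_x)\quad\text{for all }x\in V.
\]
The name is borrowed from the deflations of domain theory, which are maps with finite image lying below the identity.
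A morphism $k[U_x]\to B_n(E)$ is just an element of $C_n(E\cap D_x)$.
So giving $\lambda$ is the same as giving a morphism of complexes $B(V)\to B(E)$ compatible with the augmentations to $k[U]$.

By the acyclic carrier theorem \cite[\S13]{Munkres}, such a $\lambda$ exists whenever
\begin{equation}\label{eq:carrier}
  E\cap D_x\text{ is acyclic for all }x\in V.
\end{equation}
Indeed, one defines $\lambda(x_0<\dots<x_n)$ by induction on $n$ as a chain of $E\cap D_{x_n}$ with the required boundary.

\begin{definition}\label{def:hc}
A poset $P$ is \emph{homologically continuous} (over $k$) if it satisfies the following conditions:
\begin{enumerate}[\quad HC1:]
  \item for every open $U$ and $p\in U$, there are an open $V$ with $p\in V\subseteq U$ and a chain deflation from $V$ to $U$;
  \item if $Z$ is the closure of a directed set and $p\in Z$, then $\varinjlim_{U\ni p}H^n(U\cap Z;k)=0$ for all $n\ge1$.
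\end{enumerate}
\end{definition}

We say that $P$ has \emph{finite mub-closures} if for each finite $F\subseteq P$ there is a finite $E\subseteq\up F$ such that $E\cap D_x$ has a greatest element for all $x\in\up F$.
Here mub stands for minimal upper bound.
The condition holds if every non-empty finite set with an upper bound has a join, since $E$ can then consist of the existing joins of non-empty subsets of $F$.

\begin{proposition}\label{prop:classes}
Let $P$ be a poset.
\begin{enumerate}[i)]
  \item If $P$ is continuous, then it is homologically continuous.
  \item If $P$ satisfies HC1, then it is quasicontinuous. The converse holds if $P$ has finite mub-closures.
  \item If $P$ is a dcpo or a join-semilattice, then it satisfies HC2.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Given an open $U\ni p$, choose $x\in U$ with $p\in V=\Int U_x$.
Then \eqref{eq:carrier} holds with $E=\{x\}$.
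If $Z$ is closed and contains $p$, then $x\in Z$.
The inclusion $V\cap Z\subseteq U\cap Z$ thus factors through the cone $U_x\cap Z$, which gives HC2.

ii) For a chain deflation and $x\in V$, the element $\lambda(x)\in C_0(E\cap D_x)$ has augmentation $1\ne0$.
Hence $V\subseteq\up E$.
Conversely, choose a finite $F\subseteq U$ with $p\in V=\Int\up F$, and let $E$ be as in the definition of finite mub-closures.
Then \eqref{eq:carrier} holds.

iii) Let $Z$ be the closure of a directed set $I$, which we may take to be a down-set.
It suffices to show that $Z$ is directed, for then $U\cap Z$ is directed and has a contractible order complex.
In a dcpo, $Z=D_{\sup I}$.
In a join-semilattice, $I$ is closed under joins.
The continuity of $x\vee-$ gives $x\vee Z\subseteq Z$ for $x\in I$.
So $z\vee I\subseteq Z$ for $z\in Z$, and the continuity of $z\vee-$ gives $z\vee Z\subseteq Z$.
\end{proof}

The next two propositions explain the roles of HC1 and HC2.

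\begin{proposition}\label{prop:sums}
For a poset $P$, the following conditions are equivalent:
\begin{enumerate}[i)]
  \item $P$ satisfies HC1;
  \item $Rj_*$ preserves direct sums;
  \item $Rj_*$ has a right adjoint.
\end{enumerate}
If they hold, then each $h^n_p$ commutes with direct limits of complexes.
\end{proposition}

\begin{proof}
The category $\Der(P^a)$ is compactly generated by the modules $k[U_x]$.
An exact functor from a compactly generated triangulated category has a right adjoint if and only if it preserves direct sums \cite[Theorem 4.1]{Neeman}.
So ii) and iii) are equivalent.

Assume i), and let $M$ be the direct limit of a directed system of complexes $M_i$.
Consider the maps
\[
  c_U\colon\varinjlim_iH^n(U,M_i)\to H^n(U,M).
\]
A chain deflation $B(V)\to B(E)$ from $V$ to $U$ factors the restriction $H^n(U,-)\to H^n(V,-)$ through the functor $H^n\Hom^\bullet(B(E),-)$.
This functor commutes with direct limits, as $B(E)$ is a bounded complex of finite sums of modules $k[U_x]$.
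Hence the restrictions $\Ker c_U\to\Ker c_V$ and $\Coker c_U\to\Coker c_V$ are zero.
Passing to the direct limit over $U\ni p$, we see that $h^n_p$ commutes with direct limits.
Being additive, it then preserves direct sums.
This proves ii) and the last claim.

Assume ii), and fix an open set $U\ni p$.
Let $E$ range over the finite subsets of $U$, and let $B_{\le m}$ denote the subcomplex of chains of dimension at most $m$.
We claim that
\[
  \varinjlim_Eh^n_p(B_{\le m}(E))\to h^n_p(B_{\le m}(U))
\]
is bijective for all $m$ and $n$.
The corresponding statement for the single term $B_m$ holds because $h^n_p$ preserves direct sums and each chain lies in some $E$.
The claim follows by induction on $m$ and the five lemma.
Moreover, the telescope sequence
\begin{equation}\label{eq:telescope}
  0\to\bigoplus_mB_{\le m}(U)\xrightarrow{\,1-\mathrm{shift}\,}\bigoplus_mB_{\le m}(U)\to B(U)\to0
\end{equation}
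shows that $h^0_p(k[U])\cong h^0_p(B(U))=\varinjlim_mh^0_p(B_{\le m}(U))$.
Thus every element of $h^0_p(k[U])$ comes from $h^0_p(B(E))$ for some $E$.

Apply this to the germ of the identity of $k[U]$.
We obtain an open $V$ with $p\in V\subseteq U$ and a morphism $k[V]\to B(E)$ in $\Der(P^a)$ whose composite with the augmentation is the inclusion $k[V]\to k[U]$.
Since $B(V)$ is a projective resolution of $k[V]$, this morphism is represented by a morphism of complexes $B(V)\to B(E)$.
The two resulting maps $B(V)\to k[U]$ agree on $H_0$, so they are equal.
We have found a chain deflation, which proves i).
\end{proof}

The following proof combines a minimal closed set with a Mayer--Vietoris sequence.
This device is familiar from comparison theorems for cohomology theories (cf.\ \cite{Lawson}).

\begin{proposition}\label{prop:ff}
Let $P$ satisfy HC1.
Then $j^*\colon\Der(P^\sigma)\to\Der(P^a)$ is fully faithful if and only if $P$ satisfies HC2.
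\end{proposition}

\begin{proof}
Full faithfulness means that the unit $\mathcal F\to Rj_*j^*\mathcal F$ is always an isomorphism.
By \eqref{eq:hZ}, the case $\mathcal F=k_Z$ implies HC2.

Conversely, assume HC2 and fix $p\in P$.
We show by induction on $n\ge1$ that $h^n_p(k[Y])=0$ for every closed set $Y$.
Suppose that $0\ne\alpha\in h^n_p(k[Y])$.
Consider the closed sets $Z\subseteq Y$ such that $\alpha$ has a non-zero image $\alpha_Z$ under the quotient map $k[Y]\to k[Z]$.
For a chain $(Z_i)$ of such sets, we have $k[\bigcap_iZ_i]=\varinjlim_ik[Z_i]$.
By Proposition \ref{prop:sums}, the intersection is again such a set.
Zorn's lemma therefore provides a minimal one, say $Z$, and $Z\ne\emptyset$.

The set $Z$ is not irreducible.
Otherwise it would be the closure of a directed set, by Proposition \ref{prop:classes} ii) and Lemma \ref{lem:rudin}.
The right-hand side of \eqref{eq:hZ} would then vanish, by HC2 if $p\in Z$ and trivially if $p\notin Z$.
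So $Z=Z_1\cup Z_2$ for proper closed subsets $Z_1$ and $Z_2$.
The short exact sequence
\[
  0\to k[Z]\to k[Z_1]\oplus k[Z_2]\to k[Z_1\cap Z_2]\to0
\]
yields an exact sequence
\[
  h^{n-1}_p(k[Z_1\cap Z_2])\xrightarrow{\ \partial\ }h^n_p(k[Z])\to h^n_p(k[Z_1])\oplus h^n_p(k[Z_2]).
\]
By minimality, $\alpha_Z$ lies in the image of $\partial$.
If $n\ge2$, then the source of $\partial$ is zero by induction.
If $n=1$, note that the terms of the short exact sequence are lower semi-continuous by Theorem \ref{thm:lsc}.
On them, $h^0_p$ is evaluation at $p$, which is exact.
In both cases $\partial=0$, contradicting $\alpha_Z\ne0$.

Together with Theorem \ref{thm:lsc}, this shows that the unit is an isomorphism on $k_Y$ for all closed $Y$.
The complexes on which the unit is an isomorphism form a triangulated subcategory $\mathcal T$, which is closed under direct sums by Proposition \ref{prop:sums}.
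The sequence $0\to k_U\to k_P\to k_{P\setminus U}\to0$ shows that $\mathcal T$ contains $k_U$ for every open $U$.
As in \eqref{eq:telescope}, it is closed under unions of increasing sequences of subcomplexes.
Hence $\mathcal T$ contains all bounded above complexes of direct sums of sheaves $k_U$.
Every bounded above complex is quasi-isomorphic to one of these, and every complex is the union of its truncations $\tau_{\le m}$.
Thus $\mathcal T=\Der(P^\sigma)$.
\end{proof}

\subsection{The Quotient Category by the Ephemeral Complexes}

We use the following standard facts (see \cite[Sections 2.3 and 4.9]{Krause}).
Let $G\colon\mathcal S\to\mathcal T$ be an exact functor of triangulated categories with a left (resp.\ right) adjoint $F$.
Then $F$ is fully faithful if and only if $G$ induces an equivalence from the Verdier quotient $\mathcal S/\Ker G$ to $\mathcal T$.
In this case, the essential image of $F$ consists of the objects on which the counit (resp.\ unit) is invertible, and it equals ${}^\perp(\Ker G)$ (resp.\ $(\Ker G)^\perp$).
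Here ${}^\perp\mathcal C$ and $\mathcal C^\perp$ consist of the objects that have no non-zero morphism to, respectively from, an object of $\mathcal C$.
A thick subcategory is \emph{bilocalizing} if the quotient functor has both adjoints.

We can now prove our main result.

\begin{theorem}\label{thm:main}
For an arbitrary poset $P$, the following conditions are equivalent:
\begin{enumerate}[i)]
  \item $P$ is homologically continuous;
  \item $j^*\colon\Der(P^\sigma)\to\Der(P^a)$ is fully faithful, and $Rj_*$ has a right adjoint $j^!$;
  \item $\DEph$ is bilocalizing, and $Rj_*$ induces an equivalence $\Der(P^a)/\DEph\simeq\Der(P^\sigma)$.
\end{enumerate}
Suppose that they hold.
Let $\Der_c$ be the full subcategory of \emph{lower semi-continuous complexes}, for which $j^*Rj_*M\to M$ is invertible, and $\Der^c$ that of \emph{upper semi-continuous complexes}, for which $M\to j^!Rj_*M$ is invertible.
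Then
\begin{enumerate}[a)]
  \item the categories $\Der(P^a)/\DEph$, $\Der(P^\sigma)$, $\Der_c$ and $\Der^c$ are equivalent;
  \item $\Der_c={}^\perp\DEph$ and $\Der^c=\DEph^\perp$;
  \item a bounded below complex belongs to $\Der_c$ if and only if its cohomology modules are lower semi-continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{prop:sums} and \ref{prop:ff} give the equivalence of i) and ii).
By the facts above, $j^*$ is fully faithful if and only if $Rj_*$ induces the equivalence in iii).
When this is so, $Rj_*$ is identified with the quotient functor.
It has the left adjoint $j^*$, so $\DEph$ is bilocalizing exactly when $j^!$ exists.
Thus ii) and iii) are equivalent.
The same facts, applied to both $j^*$ and $j^!$, give a) and b).

For c), the cohomology modules of $j^*\mathcal F$ are the modules $j^*H^n(\mathcal F)$, which are lower semi-continuous by Theorem \ref{thm:lsc}.
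Conversely, $\Der_c$ is triangulated, is closed under direct sums, and contains all lower semi-continuous modules.
If $M$ is bounded below with lower semi-continuous cohomology, then $\Der_c$ contains each $\tau_{\le m}M$, and hence their union $M$.
\end{proof}

\begin{corollary}\label{cor:classes}
Let $P$ be a poset.
\begin{enumerate}[i)]
  \item If $P$ is a join-semilattice, or a dcpo with finite mub-closures, then the conditions of Theorem \ref{thm:main} hold if and only if $P$ is quasicontinuous.
  \item If $P$ is a dcpo, then they hold if and only if $Rj_*$ has a right adjoint.
  \item If $P$ is a quasicontinuous join-semilattice, then $j^*$ identifies the bounded below derived category of Scott sheaves with the full subcategory of $\Der(P^a)$ of bounded below complexes whose cohomology modules preserve directed suprema.
\end{enumerate}
\end{corollary}

\begin{proof}
Items i) and ii) follow from Propositions \ref{prop:classes} and \ref{prop:sums}.
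For iii), combine Theorem \ref{thm:main} c) with Proposition \ref{prop:sups}, noting that $j^*$ is exact and faithful on sheaves.
\end{proof}

\begin{remark}\label{rem:heart}
Let $P$ be continuous.
By Lemma \ref{lem:cspace}, restriction from an open set $U\ni p$ to a small neighbourhood of $p$ factors through $H^n(U_x,M)=H^n(M_x)$ for some $x\in U$.
So $R^nj_*$ vanishes on modules for $n\ge1$.
Hence $j_*$ is exact, and $\DEph$ consists of the complexes with cohomology in $\Ker j_*=\Eph$.
In degree zero, Theorem \ref{thm:main} gives the adjoint triple $(j^*,j_*,H^0j^!)$ between the abelian categories, with $j^*$ fully faithful.
From this, \cite[Theorem 4.17]{HH} follows formally.
By Theorem \ref{thm:converse}, no other poset allows such a passage to degree zero.
\end{remark}

\subsection{Examples}

By Corollary \ref{cor:classes} and Example \ref{ex:qc}, the conditions of Theorem \ref{thm:main} hold for finitely generated up-sets of $\Rset^n$ and for merge trees with finitely many leaves.
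Finite generation cannot be omitted.

\begin{example}\label{ex:halfplane}
The join-semilattice $P=\{(x,y)\in\Rset^2\mid x+y\ge0\}$ is not quasicontinuous.
The set $U=\{x+y>0\}\cup\{(0,0)\}$ is open in $P$.
Suppose that $F\subseteq U$ and $(0,0)\in\Int\up F$.
For each $\eta>0$, the set $\Int\up F$ contains $(0,\eta)$, and hence $(-\delta,\eta)$ for some $\delta>0$.
So $F$ contains a point $(a,b)$ with $a<0$ and $0<b\le\eta$.
Thus $F$ is infinite.
\end{example}

We next show that quasicontinuity is not sufficient even for dcpos, and that no criterion independent of the coefficients can exist.

\begin{example}\label{ex:PK}
Let $K$ be a non-empty finite poset, and put
\[
  P_K=(K\times\Nset)\cup\{c_n\mid n\in\Nset\}\cup\{\infty\}.
\]
Here $K\times\Nset$ has the product order, $(a,m)<c_n$ if and only if $m\le n$, the $c_n$ are pairwise incomparable, and $\infty$ is the greatest element.
Since $D_x$ is finite for $x\ne\infty$, every infinite directed set has supremum $\infty$.
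A non-empty up-set is therefore open if and only if it contains one of the cofinite sets $W_n=\up(K\times\{n\})$.
In particular, $P_K$ is a quasicontinuous dcpo.
We claim that \emph{$P_K$ is homologically continuous if and only if $K$ is acyclic}.
By Proposition \ref{prop:classes} iii), only HC1 is in question.

Let $K$ be acyclic and let $U\supseteq W_n$ be open.
We check \eqref{eq:carrier} for $V=U$ and
\[
  E=(U\setminus W_n)\cup(K\times\{n\})\cup\{\infty\}.
\]
If $x\in E$, or if $x=(b,m)$ with $m>n$, then $E\cap D_x$ has the greatest element $x$ or $(b,n)$, respectively.
If $x=c_m$ with $m\ge n$, then $E\cap D_x=U\cap(K\times\{0,\dots,n\})$.
The map $(a,i)\mapsto(a,n)$ lies above the identity, so it is a deformation retraction of this set onto a copy of $K$.

Conversely, HC1 at $\infty$ gives, after restriction, a chain deflation $\lambda\colon C(W_n)\to C(E)$ from some $W_n$ to $P_K$.
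Identify $K$ with $K\times\{n\}$, and let $\pi\colon K\times\Nset\to K$ be the projection.
Both $\pi_*\lambda$ and the identity of $C(K)$ are carried by the acyclic carrier $(a_0<\dots<a_r)\mapsto\{a\in K\mid a\le a_r\}$, so they are chain homotopic.
Choose $m\ge n$ with $c_m\notin E$.
A reduced cycle $z$ of $K$ bounds in the cone $W_n\cap D_{c_m}$, so $\lambda(z)$ bounds in $E\cap D_{c_m}\subseteq K\times\Nset$.
Hence $\pi_*\lambda(z)$ bounds in $K$, and so does $z$.
This proves the claim.

If $K$ is the face poset of a triangulated real projective plane, then its reduced homology is $k/2k$ in degree $1$ and $\{c\in k\mid2c=0\}$ in degree $2$.
So $P_K$ satisfies the conditions of Theorem \ref{thm:main} if and only if $2$ is invertible in $k$.
\end{example}

\begin{example}
Condition HC2 does not follow from HC1.
Let $P$ consist of increasing sequences $(a_n)$, $(b_n)$, $(c_n)$ and a point $p$, with the order generated by the further relations $a_n,b_n<c_n$ and $a_n,b_n<p$.
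Every open set is finitely generated, so $P$ is quasicontinuous.
It has finite mub-closures: take for $E$ the set $\up F$ with all elements of sufficiently large index removed.
Thus HC1 holds.
The sets $W_n=U_{a_n}\cup U_{b_n}$ form a neighbourhood basis at $p$, and $U_{a_n}\cap U_{b_n}$ has the two components $U_{c_n}$ and $\{p\}$.
By the Mayer--Vietoris sequence, $\varinjlim_nH^1(W_n;k)=k$.
Since the chain $(c_n)$ is dense in $P$, HC2 fails.
\end{example}

\begin{remark}
Theorem \ref{thm:main} concerns the quotient equivalence together with the bilocalizing property, as does \cite[Theorem 4.17]{HH}.
We do not determine when $Rj_*$ is a quotient functor without having a right adjoint.
In particular, we leave this question open for the half-plane of Example \ref{ex:halfplane}.
\end{remark}

\section{Interleavings}

Let $P$ be a poset.
Fix a \emph{superlinear family} $(T_\varepsilon)_{\varepsilon\ge0}$ of Scott-continuous maps $P\to P$.
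This means that $p\le T_\varepsilon(p)$ and $T_\varepsilon T_\delta(p)\le T_{\varepsilon+\delta}(p)$ for all $p$, $\varepsilon$ and $\delta$.
For a sheaf $\mathcal F$ on $P^a$ or $P^\sigma$, there is a natural morphism $\mathcal F\to T_\varepsilon^*\mathcal F$, given on stalks by $\mathcal F_p\to\mathcal F_{T_\varepsilon(p)}$.
An \emph{$\varepsilon$-interleaving} is a pair of morphisms $f\colon\mathcal F\to T_\varepsilon^*\mathcal G$ and $g\colon\mathcal G\to T_\varepsilon^*\mathcal F$ such that $T_\varepsilon^*g\circ f$ and $T_\varepsilon^*f\circ g$ are the natural morphisms.
Taking the infimum of the $\varepsilon$ for which an interleaving exists defines extended pseudometrics $d_a$ on persistence modules \cite{BdSS} and $d_\sigma$ on Scott sheaves \cite[Definition 5.6]{HH}.

\begin{theorem}\label{thm:isom}
Let $P$ be any poset.
Then $d_\sigma(\mathcal F,\mathcal G)=d_a(j^*\mathcal F,j^*\mathcal G)$ for all Scott sheaves $\mathcal F$ and $\mathcal G$.
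Moreover, the following conditions are equivalent:
\begin{enumerate}[i)]
  \item $d_a(M,N)=d_\sigma(j_*M,j_*N)$ for all persistence modules $M$ and $N$;
  \item $d_a(M,\overline M)=0$ for all persistence modules $M$;
  \item $T_\varepsilon(p)\in\Int U_p$ for all $p\in P$ and $\varepsilon>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $jT_\varepsilon=T_\varepsilon j$, the functor $j^*$ commutes with $T_\varepsilon^*$, compatibly with the natural morphisms.
It is fully faithful by Theorem \ref{thm:lsc}, so it induces a bijection on $\varepsilon$-interleavings.
This proves the first claim.

In particular, $d_\sigma(j_*M,j_*N)=d_a(\overline M,\overline N)$, so ii) implies i) by the triangle inequality.
For the converse, take $N=\overline M$ and use $j_*\overline M\cong j_*M$.

To prove that iii) implies ii), we adapt \cite[Lemma 5.11]{HH}.
Let $T=T_\varepsilon$ with $\varepsilon>0$.
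Define $f_p\colon M_p\to\overline M_{T(p)}$ by sending $m$ to the germ at $T(p)$ of the section $(m|_x)_{x\in\Int U_p}$.
These maps are natural in $p$.
Let $g$ be the composite $\overline M\to M\to T^*M$.
Then $g_{T(p)}f_p(m)=m|_{TT(p)}$.
If $s\in M(U)$ represents an element of $\overline M_p$, then $f_{T(p)}g_p$ sends this element to the germ at $TT(p)$ of the restriction of $s$ to $\Int U_{T(p)}$.
That is the germ of $s$ itself.
So $(f,g)$ is an $\varepsilon$-interleaving.

Finally, assume ii), and let $M=k[U_p]$ and $\varepsilon>0$.
There is a $\delta$-interleaving of $M$ and $\overline M$ with $\delta<\varepsilon$.
The identity map $M_p\to M_{T_\delta T_\delta(p)}$ of $k$ then factors through $\overline M_{T_\delta(p)}$.
By Lemma \ref{lem:indicator} i), we get $T_\delta(p)\in\Int U_p$.
Since $T_\delta(p)\le T_{\varepsilon-\delta}T_\delta(p)\le T_\varepsilon(p)$, condition iii) follows.
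\end{proof}

\begin{remark}
Over a continuous poset, iii) reads $p\ll T_\varepsilon(p)$, which is condition TR2 of \cite{HH}.
Thus TR2 is necessary and sufficient for $j_*$ to be an isometry, and condition TR1, that the $T_\varepsilon$ be order-isomorphisms, is not needed.
\end{remark}

\begin{corollary}
Let $P$ be any up-set of $\Rset^n$, and let $T_\varepsilon(p)=p+(\varepsilon,\dots,\varepsilon)$.
Then $d_a(M,N)=d_\sigma(j_*M,j_*N)$ for all persistence modules $M$ and $N$ over $P$.
\end{corollary}

\begin{proof}
Directed suprema in $P$ agree with those in $\Rset^n$.
Hence $T_\varepsilon$ is Scott-continuous, and $p+\Rset_{>0}^n$ is an open subset of $P$.
This set is contained in $U_p$ and contains $T_\varepsilon(p)$ for every $\varepsilon>0$, so Theorem \ref{thm:isom} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} U.~Bauer, C.~Gusel and L.~Scoccola, \emph{A metrically complete and Krull--Schmidt space of multiparameter persistence modules}, arXiv:2603.12049 (2026).

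\bibitem{BP} N.~Berkouk and F.~Petit, \emph{Ephemeral persistence modules and distance comparison}, Algebr. Geom. Topol. 21 (2021), arXiv:1902.09933.

\bibitem{BdSS} P.~Bubenik, V.~de~Silva and J.~Scott, \emph{Metrics for generalized persistence modules}, Found. Comput. Math. 15 (2015).

\bibitem{CCS} F.~Chazal, W.~Crawley-Boevey and V.~de~Silva, \emph{The observable structure of persistence modules}, Homology Homotopy Appl. 18 (2016), arXiv:1405.5644.

\bibitem{Curry} J.~Curry, \emph{Sheaves, cosheaves and applications}, Ph.D. thesis, University of Pennsylvania, 2014.

\bibitem{Efimov} A.~I.~Efimov, \emph{K-theory and localizing invariants of large categories}, arXiv:2405.12169 (2024).

\bibitem{Gierz} G.~Gierz, K.~H.~Hofmann, K.~Keimel, J.~D.~Lawson, M.~Mislove and D.~S.~Scott, \emph{Continuous Lattices and Domains}, Cambridge University Press, 2003.

\bibitem{GLS} G.~Gierz, J.~D.~Lawson and A.~Stralka, \emph{Quasicontinuous posets}, Houston J. Math. 9 (1983).

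\bibitem{HH} M.~Harsu and E.~Hyry, \emph{Ephemeral modules and Scott sheaves on a continuous poset}, arXiv:2411.16235 (2024).

\bibitem{HH2} M.~Harsu and E.~Hyry, \emph{Gabriel spectrum of persistence categories}, arXiv:2609.25761 (2026).

\bibitem{Krause} H.~Krause, \emph{Localization theory for triangulated categories}, in: Triangulated Categories, London Math. Soc. Lecture Note Ser. 375, Cambridge University Press, 2010.

\bibitem{Lawson} J.~D.~Lawson, \emph{Comparison of taut cohomologies}, Aequationes Math. 9 (1973).

\bibitem{MaoXu} X.~Mao and L.~Xu, \emph{Quasicontinuity of posets via Scott topology and sobrification}, Order 23 (2006).

\bibitem{Munkres} J.~R.~Munkres, \emph{Elements of Algebraic Topology}, Addison-Wesley, 1984.

\bibitem{Neeman} A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. 9 (1996).

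\bibitem{Roos} J.-E.~Roos, \emph{Caract\'erisation des cat\'egories qui sont quotients de cat\'egories de modules par des sous-cat\'egories bilocalisantes}, C. R. Acad. Sci. Paris 261 (1965).

\bibitem{Spaltenstein} N.~Spaltenstein, \emph{Resolutions of unbounded complexes}, Compositio Math. 65 (1988).

\end{thebibliography}

\end{document}
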